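# Optimal Quantum Circuits for State Preparation of Smooth, Differentiable Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum algorithm that acts on a classical function must first write it into amplitudes, and this step can dominate the cost. Holmes and Matsuura proposed linear-size circuits for functions with bounded derivatives, but without an accuracy guarantee. In this work we determine the cost of the task up to constant factors. Consider normalized functions on $[0,1]^d$ of Hölder or Besov smoothness $s$ and seminorm at most $R$, and put $K=(R/\varepsilon)^{d/s}$. On any grid of at least $K$ points, $\Theta(K/\log K)$ two-qubit gates are necessary and sufficient for error $\varepsilon$ in the worst case. The optimal $T$-count is $\Theta(\sqrt K)$, and we find its full trade-off with the number of qubits above a polylogarithmic minimum. For one variable and $N$ qubits, the best error that linear-size circuits can guarantee is therefore $\Theta((N\log N)^{-s})$, and no ancillas are needed to reach it. The circuits are unitary and use no postselection. They store a compressed multiwavelet expansion of the function and decode it in superposition, so they have fewer gates than the expansion has coefficients.

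## I. Introduction

Quantum Monte Carlo integration and quantum solvers for differential equations start from a state whose amplitudes sample a function. Holmes and Matsuura [1] studied this step for smooth real functions with bounded derivatives. They fit a piecewise polynomial, compress it to a matrix product state (MPS) of bond dimension two, and extract a circuit with about $N$ two-qubit gates on $N$ qubits. Their evidence for its accuracy is numerical, and the error cannot be made arbitrarily small. Later methods reach any accuracy, but we know of none that has been shown optimal for this class.

We settle the worst-case cost. The primary contribution is Algorithm 1, together with matching lower bounds. Let $K=(R/\varepsilon)^{d/s}$, with $N$ qubits per variable, $2^{dN}\ge K$, and $q\ge\max\{dN,\operatorname{polylog}K\}$ qubits in total. Then:

| Resource | Worst-case cost |
|---|---|
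| Arbitrary two-qubit gates | $\Theta(K/\log K)$ |
| Clifford+$T$ gates | $\Theta\big(N+K/\log\min\{q,K\}\big)$ |
| $T$ gates | $\Theta\big(K/q+\sqrt K\big)$ |

One circuit attains the last two rows at once. The bounds are uniform in $R$, so they cover sharply peaked functions, and they contain no filling-fraction factor. They rest on a general statement (Theorem 1): a vector with a run-length code of $h$ bits can be prepared with $O(h/\log h)$ gates, of which $O(\sqrt h)$ are $T$ gates, up to additive terms polynomial in the register length and precision. This also answers a question of Gosset, Kothari and Wu [2].

Sections II and III review earlier work and fix notation. Section IV shows that a smooth function has a code of $O(K)$ bits in a basis of piecewise polynomial MPS. Section V develops the circuits that read and decode it. Section VI assembles the algorithm and proves the upper bounds. Section VII proves optimality and derives the consequences for linear-size circuits and arbitrary states. Section VIII discusses applications, and Section IX concludes.

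## II. Related Work

A recent survey is [3]. Three families of methods are relevant.

*Tensor networks.* The entanglement of smooth functions was analyzed in [4], and the approach of [1] was refined in [5].

*Series expansions.* Truncated Grover–Rudolph circuits and Walsh series use $O(1/\varepsilon)$ two-qubit gates under first-order smoothness [6]. The Fourier series loader [7] uses $O(K+N^2)$ gates for $K$ modes, and $K=O(\varepsilon^{-d/s})$ modes suffice for periodic functions of smoothness $s$. Methods based on polynomial approximation [8, 9] are very efficient for analytic functions, with costs that grow with the degree or the number of pieces.

*Sparse loading.* One can load only the large Fourier or wavelet coefficients and invert the transform [10]. Generic sparse loading [11] of $K$ coefficients with $\Theta(\log K)$-bit addresses gives $O(K)$ gates. The $T$-count of dense and sparse loading is studied in [2, 12, 13]. A routine that treats the $K$ coefficients as arbitrary needs $\Omega(\sqrt{K\log(1/\varepsilon)})$ $T$ gates [2].

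The best combination of these tools thus gives $O(K)$ two-qubit gates or $O(\sqrt{K\log(1/\varepsilon)})$ $T$ gates. We remove a factor $\log K$ from the first and $\sqrt{\log(1/\varepsilon)}$ from the second, and prove that nothing more can be removed.

Several ideas below are borrowed. The quantity $K$ is the metric entropy of the class [14], and wavelet coding is known to attain it [15]. Lemma 4 is a discrete version of that fact. The basis is that of Alpert et al. [16]. Cutting a description into separately decodable pieces is Lupanov's principle of local coding [17]. Yarotsky [18] obtained a similar logarithmic saving for neural networks, and also stored many bits in one real parameter. The $T$-count lower bounds use the counting arguments of [2, 12].

## III. Background

### A. Notation

Fix $d\ge1$, $s>0$ and $0<p\le\infty$ with $s>d/p-d/2$. Constants, written $C$ or hidden in asymptotic notation, depend only on $d,s,p$. Logarithms are base 2.

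Each coordinate of $[0,1]^d$ has $N$ qubits. We group the qubits into $N$ *digits*, the $j$-th holding the $j$-th most significant bit of every coordinate. The first $j$ digits name a dyadic cube of side $2^{-j}$, and $\mathcal D_j$ is the set of these cubes. For a real function $f$ put

$$v_f=2^{-dN/2}\sum_{x\in\mathcal D_N}f_x|x\rangle,\qquad |f\rangle=v_f/\|v_f\|,$$

where $f_x$ is the mean of $f$ on the cell $x$, or its value at the lower corner. We assume $v_f\neq0$.

A circuit $U$ on $q$ qubits *prepares $|f\rangle$ to error $\varepsilon$* if $\|U|0^q\rangle-e^{i\theta}|f\rangle|0\cdots0\rangle\|\le\varepsilon$ for some $\theta$. Gates may act on any pair of qubits. We consider arbitrary one- and two-qubit gates, and the Clifford+$T$ set $\{H,S,T,\mathrm{CNOT}\}$.

### B. Smooth, differentiable functions

Let $r=2^a$ be the least power of two with $a\ge0$ and $r>s$, and let $D=r^d$. *Polynomial* always means degree below $r$ in each variable. We use two classes of states, with $R\ge1$.

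- **Hölder class $\mathcal H(R)$.** Let $[f]_s$ be the largest Hölder constant, of exponent $s-\lceil s\rceil+1$, among the derivatives of order $\lceil s\rceil-1$. For integer $s$ this bounds the $s$-th derivatives. The class contains $|f\rangle$ when $[f]_s\le R\|v_f\|$, with either discretization.
- **Besov class $\mathcal B(R)$.** Let $V_j$ be the functions that are polynomial on each cube of $\mathcal D_j$, and put
$$|f|_{s,p}=\sup_{j\ge0}\,2^{js}\inf_{g\in V_j}\|f-g\|_{L^p}.$$
The class contains $|f\rangle$, formed from cell means, when $f\in L^2$ and $|f|_{s,p}\le R\|v_f\|$.

The first class makes the setting of [1] quantitative. By Whitney's inequality, $|f|_{s,p}\le C\|f\|_{B^s_{p,\infty}}$ [19]. The second class therefore covers Sobolev and Besov balls, including functions with jumps or unbounded peaks.

### C. Matrix product states

An MPS of bond dimension $\chi$ has Schmidt rank at most $\chi$ across every cut, and it can be prepared by a sequential circuit [20]. A fixed $\chi$ leaves an error floor. For example, the restrictions of a Gaussian to the four quarters of $[0,1]$, translated to a common interval, are linearly independent. The third Schmidt coefficient across the second cut thus has a positive limit as $N\to\infty$, and this bounds the error of every $\chi=2$ state from below. We will use MPS of constant bond dimension as basis vectors instead.

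## IV. Theory

In Sections IV–VI we assume $p\le2$. This loses nothing, because the class for $p>2$ lies in the class for $p=2$. For $\mathcal H(R)$ we take $p=2$. Put $\sigma=s+d/2-d/p>0$.

### A. Local polynomial error

For a grid vector $v$ and a dyadic cube $Q$, let $e_Q(v)$ be the Euclidean distance from $v|_Q$ to the polynomials sampled on the grid points of $Q$.

**Lemma 1.** Every state $v$ in $\mathcal H(R)$ or $\mathcal B(R)$ satisfies

$$\Big(\sum_{Q\in\mathcal D_j}e_Q(v)^p\Big)^{1/p}\le CR\,2^{-j\sigma}\qquad(0\le j\le N).\tag{1}$$

*Proof.* Rescale $f$ so that $\|v_f\|=1$. Both discretizations send polynomials to sampled polynomials. In the Hölder case, Taylor's theorem gives $e_Q(v)\le CR\,2^{-js}2^{-jd/2}$, and (1) follows.

In the Besov case, choose $g_i\in V_i$ with $\|f-g_i\|_{L^p}\le2R\,2^{-is}$. Then $u_i=g_{i+1}-g_i$ lies in $V_{i+1}$ and $\|u_i\|_{L^p}\le CR\,2^{-is}$. Equivalence of norms on polynomials gives

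$$\|u_i\|_{L^2(Q')}\le C2^{id(1/p-1/2)}\|u_i\|_{L^p(Q')}\qquad(Q'\in\mathcal D_{i+1}).$$

Since $p\le2$, for every $j\le i$ we obtain

$$\sum_{Q\in\mathcal D_j}\|u_i\|_{L^2(Q)}^p\le\sum_{Q'\in\mathcal D_{i+1}}\|u_i\|_{L^2(Q')}^p\le(CR\,2^{-i\sigma})^p.$$

The case $j=0$ shows that $g_i$ converges in $L^2$, necessarily to $f$. Taking cell means is an $L^2$ contraction, so

$$e_Q(v)\le\|f-g_j\|_{L^2(Q)}\le\sum_{i\ge j}\|u_i\|_{L^2(Q)}.$$

Sum the geometric series, using the triangle inequality in $\ell^p$ if $p\ge1$ and subadditivity of $t^p$ if $p<1$. ∎

### B. Discretization error

Only the leading digits matter.

**Lemma 2.** Let the unit vector $v$ satisfy (1), and let $\varepsilon\le1/2$. There are $N'\le\min\{N,C\log(R/\varepsilon)\}$ and a unit vector $v'$ on $N'$ digits such that $\|v-v'\otimes|+\cdots+\rangle\|\le2\varepsilon$. The vector $v'$ satisfies (1) with twice the constant.

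*Proof.* Take $j=O(\log(R/\varepsilon))$ so that the right side of (1) is at most $\varepsilon/2$. Put $N'=j+a+\lceil\log(C_1/\varepsilon)\rceil$ for a large constant $C_1$. If this is at least $N$, take $N'=N$ and $v'=v$ instead.

Otherwise let $g$ be the projection of $v$ onto the vectors that are polynomial on each cube of $\mathcal D_j$. Since $p\le2$, we have $\|v-g\|\le\varepsilon/2$.

On a uniform grid in the unit cube with at least $r$ points per side, the root mean square of a polynomial bounds its coefficients, with a constant independent of the grid. This holds because the Gram matrices of the monomials are positive definite and have a positive definite limit. Hence, if $\Pi$ averages over the cubes of $\mathcal D_{N'}$,

$$\|g-\Pi g\|\le C2^{j-N'}\|g\|\le\varepsilon/2.$$

As $I-\Pi$ is a projection, $\|v-\Pi v\|\le\varepsilon$.

Write $\Pi v=v''\otimes|+\cdots+\rangle$, so that $\|v''\|\ge1/2$. Averaging contracts norms on each cube and preserves polynomials, so $e_Q(v'')\le e_Q(v)$. Take $v'=v''/\|v''\|$. ∎

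### C. A basis of piecewise polynomial MPS

**Lemma 3.** There is a real orthogonal matrix $W$ on $N$ digits, with a circuit of $\operatorname{poly}(N)$ gates and $O(N)$ ancillas, whose columns are as follows.

- At most $D$ *root* columns have labels below $D$.
- For $0\le j<N-a$, the *level-$j$* columns have the labels in $[D2^{dj},D2^{d(j+1)})$. Each $Q\in\mathcal D_j$ owns $(2^d-1)D$ of them. These are supported in $Q$ and orthogonal to the polynomials on $Q$.

*Proof.* If $N\le a$, take $W=I$. Otherwise, for $0\le j\le N-a$, let $P_j$ be the $D$-dimensional space of sampled polynomials on the last $N-j$ digits. Choose isometries $E_j:\mathbb R^D\to P_j$. The space $P_{N-a}$ is the whole space of the last $a$ digits, which we call the bond register, and we take $E_{N-a}=I$.

A polynomial restricts to a polynomial on each subcube, so $P_j\subset\mathbb R^{2^d}\otimes P_{j+1}$. There is therefore an orthogonal matrix $U_j$ of order $2^dD$ with

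$$(I\otimes E_{j+1})\,U_j|0\rangle|\alpha\rangle=E_j|\alpha\rangle\quad\text{for all }\alpha.$$

For $e\ne0$, the vectors $\psi_{j,e,\alpha}=(I\otimes E_{j+1})U_j|e\rangle|\alpha\rangle$ are orthogonal to $P_j$.

For $j=0,\dots,N-a-1$ in turn, apply $U_j$ to digit $j+1$ and the bond register, controlled on digits $j+2,\dots,N-a$ being zero. By downward induction, the steps from $j$ onward map $|0\cdots0\rangle|\alpha\rangle$ on the last $N-j$ digits to $E_j|\alpha\rangle$. An input $|Q\rangle|e\rangle|0\cdots0\rangle|\alpha\rangle$ with $Q\in\mathcal D_j$ and $e\ne0$ is untouched by the earlier steps, so it is mapped to $|Q\rangle\otimes\psi_{j,e,\alpha}$. The inputs $|0\cdots0\rangle|\alpha\rangle$ give the roots.

Finally, read an input as an integer with $\alpha$ least significant, followed by digits $1,2,\dots$ in increasing significance. This gives the stated labels. ∎

### D. Entropy bound

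Let $z$ be a vector of integers, or of Gaussian integers, with nonzero entries at positions $0\le i_1<\dots<i_k$. Put $i_0=-1$ and define its *run-length cost*

$$h(z)=\sum_{t=1}^k\big(2+\log(i_t-i_{t-1})+\log|z_{i_t}|\big).\tag{2}$$

**Lemma 4.** Let the unit vector $v$ satisfy (1), and let $\varepsilon\le1/2$, $K=(R/\varepsilon)^{d/s}$ and $\delta=\varepsilon/\sqrt K$. Put $\hat v=W^{\mathsf T}v$, and obtain $z$ by rounding the entries of $\hat v/\delta$ toward zero. Then

$$\|\hat v-\delta z\|\le C\varepsilon\qquad\text{and}\qquad h(z)\le CK.$$

*Proof.* Define the real number $J$ by $2^{dJ}=K$. Then $R/\delta=2^{J(\sigma+d/p)}$. The coefficients owned by a cube $Q$ are bounded in number and have Euclidean norm at most $e_Q(v)$. So (1) gives

$$\sum_{i\text{ of level }j}|\hat v_i/\delta|^p\le A_j:=CK\,2^{p\sigma(J-j)}.$$

The labels of level $j$ lie below $M_j:=2^dDK\,2^{d(j-J)}$. Put $m_j=\min\{A_j,M_j\}$ and $X_j=\max\{A_j,M_j\}$. With $\gamma=\min\{d,p\sigma\}$,

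$$m_j\le CK2^{-\gamma|j-J|},\qquad X_j/m_j\le C2^{(d+p\sigma)|j-J|}.\tag{3}$$

Since $\min\{t,1\}^2\le\min\{t^p,1\}$ for $t\ge0$, the squared rounding error is at most $\delta^2(D+\sum_jm_j)\le C\delta^2K=C\varepsilon^2$.

Level $j$ has $k_j\le m_j$ nonzero entries of $z$, and their gaps $i_t-i_{t-1}$ sum to at most $M_j$. By concavity of the logarithm, their contribution to (2) is at most

$$k_j\Big(2+\log\frac{M_j}{k_j}+\frac1p\log\frac{A_j}{k_j}\Big)\le Ck_j\log\frac{eX_j}{k_j}\le Cm_j\log\frac{eX_j}{m_j}.$$

The last step uses that $k\log(eX/k)$ increases for $k\le X$. By (3) these terms sum to $O(K)$. The roots add $O(\log(1/\delta))=O(\log K)$. ∎

On average, then, a coefficient needs only a constant number of bits for its address and value together.

## V. Techniques

The algorithm needs two ways of reading a classical table, and a way of turning a stored code into amplitudes. A *lookup* in a table of $B=2^m\ge2$ words $x_\beta\in\{0,1\}^w$ is the map

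$$|\beta\rangle|y\rangle\mapsto|\beta\rangle|y\oplus x_\beta\rangle.$$

The table has $S=Bw$ bits.

### A. Table lookup with Clifford+T gates

We combine the select–swap circuit of [12] with shared parities, in the manner of Lupanov.

**Lemma 5.** With $q\ge C(w+m)$ clean ancillas, a lookup can be performed exactly by $O(S/\log\min\{q,S\}+w)$ NOT, CNOT and Toffoli gates, of which $O(S/q+\sqrt S+w)$ are Toffoli gates.

*Proof.* Fix a large constant $C'$. Let $b=\lambda w$, where $\lambda\le B$ is the largest power of two with $b\le\max\{w,\min\{q/C',\sqrt S\}\}$. Then

$$\tfrac12\min\{q/C',\sqrt S\}\le b\le w+\sqrt S.$$

Regard the table as $S/b$ rows of $b$ bits, indexed by the high address bits. We first write the addressed row into a $b$-qubit buffer.

Traverse the binary tree of row addresses depth first. For each node on the current path, keep a flag saying whether the address has that prefix. This costs $O(1)$ gates per node [21].

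Let $t$ be the largest power of two not exceeding $\min\{S/b,\max\{1,\log b\}\}$. At each node with $t$ leaves below it, do the following.

1. Compute the $t$ leaf flags, with $O(t)$ gates.
2. Compute their $2^t-1\le2b$ nonempty parities, with at most two CNOTs each.
3. Add to each buffer bit the parity of the flags of those rows that have a 1 in that position. This takes at most one CNOT per bit.
4. Uncompute the parities and leaf flags.

Each such node costs $O(b)$ gates and $O(t)$ Toffoli gates, and there are $S/(bt)$ of them. The traversal therefore uses $O(S/\log 2b+b)$ gates and $O(S/b)$ Toffoli gates.

Next, $O(b)$ swaps controlled by the low address bits bring $x_\beta$ to the front of the buffer. Add it to $y$, and undo the swaps and the traversal. The workspace is $O(b+m)\le q$, and the bounds on $b$ give the stated counts. ∎

### B. Table lookup with arbitrary two-qubit gates

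Lemma 5 saves a factor $\log S$ only when $q$ is a power of $S$. With continuous gates the same saving needs very few ancillas, because one angle can serve $\Theta(\log B)$ addresses.

**Lemma 6.** A lookup can be performed, with operator-norm error $2e^{-\Omega(w)}$ on clean ancillas, by $O(S/\log B)+\operatorname{poly}(w,m)$ two-qubit gates and $\operatorname{poly}(w,m)$ ancillas.

*Proof.* There are binary codes that encode $w$ bits in $w'=O(w)$ bits and correct a fixed fraction $\rho>0$ of errors, with polynomial-time encoding and decoding [22]. Choose $\gamma>0$ with $(2\pi\gamma)^2\le\rho/2$. Choose a constant integer $\kappa$ with

$$2^{\kappa+1}\exp(-2\gamma^22^\kappa)<1.$$

We first read a table of single bits approximately.

*Choice of angles.* Let $t$ be least with $(t+1)2^{\kappa t}\ge B$. Then $t=\Theta(\log B)$ and $2^{\kappa t}=O(B/\log B)$. Write an address as $(k,u)$, with $0\le k\le t$ and $u\in\{0,1\}^{\kappa t}$. Let $\tau_k(u)\in\{0,1/4\}$ be a quarter of the stored bit, and zero at unused addresses.

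Let $H_k$ be the $\pm1$ Walsh–Hadamard matrix acting on the $k$-th group of $\kappa$ bits of $u$. It is an integer matrix, and $H_k^{-1}=2^{-\kappa}H_k$.

Every real vector is congruent modulo 1 to a vector $e$ with $\|H_k^{-1}e\|_\infty\le\gamma$. To see this, treat each block of $2^\kappa$ entries separately. Replace an entry with fractional part $x$ by $x$ or $x-1$, independently and with mean zero. By Hoeffding's inequality, a given entry of $H_ke$ exceeds $\gamma2^\kappa$ in modulus with probability at most $2\exp(-2\gamma^22^\kappa)$. By the choice of $\kappa$, some outcome works for the whole block. It can be found by a search of constant size.

Set $\varphi_t=\tau_t$. For $k=t,\dots,1$, choose such an $e\equiv\varphi_k-H_k\tau_{k-1}$ and put $\varphi_{k-1}=\tau_{k-1}+H_k^{-1}e$. Then $H_k\varphi_{k-1}\equiv\varphi_k\pmod1$. Since the $H_k$ are integer matrices, $\theta=\varphi_0$ satisfies

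$$H_k\cdots H_1\theta\equiv\varphi_k\pmod 1,\qquad\|\varphi_k-\tau_k\|_\infty\le\gamma\qquad(0\le k\le t).\tag{4}$$

*Circuit for one bit.* We have

$$(H_k\cdots H_1\theta)(u)=\sum_g\theta_g\prod_{i\le\kappa k}(-1)^{u_ig_i}\prod_{i>\kappa k}[u_i=g_i].$$

Precompute the bits $[i\le\kappa k]$, and traverse the binary tree of strings $g$ depth first. At each node, store the partial product, which lies in $\{0,\pm1\}$, in two ancillas. It is computed from the parent's value, and later erased, with $O(1)$ gates. At leaf $g$, rotate a target qubit in the real plane by $2\pi\theta_g$ times the stored product.

The rotations add. By (4), the target goes from $|0\rangle$ to

$$\cos(2\pi\varphi_k(u))|0\rangle+\sin(2\pi\varphi_k(u))|1\rangle.$$

A measurement would return the wrong bit with probability at most $(2\pi\gamma)^2\le\rho/2$. The cost is $O(B/\log B)+\operatorname{poly}(m)$, and the traversal ancillas are restored exactly.

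*Whole words.* Encode every $x_\beta$, and run this circuit for each of the $w'$ positions on a fresh target. For fixed $\beta$ the targets are in a product state. By Hoeffding's inequality, the component with more than $\rho w'$ wrong bits has norm at most $e^{-\rho^2w'/4}$. Run the decoder reversibly, adding its output to $y$, and then undo the rotations. The error is at most $2e^{-\rho^2w'/4}$ for each $\beta$. The circuit is block diagonal in $\beta$, so the same bound holds on superpositions. ∎

### C. Loading a compressed vector

**Theorem 1.** Let $z\ne0$ be a vector of $2^n$ Gaussian integers, let $h=h(z)$, and let $0<\eta<1/2$. Put $\Lambda=n+\log(1/\eta)+\log\max_i|z_i|$. Then $z/\|z\|$ can be prepared to error $\eta$ in either of two ways:

**(a)** with $O(h/\log h)+\operatorname{poly}(\Lambda)$ arbitrary gates on $\operatorname{poly}(\Lambda)$ qubits;

**(b)** on any number $q\ge\operatorname{poly}(\Lambda)$ of qubits, with $O(h/\log\min\{q,h\})+\operatorname{poly}(\Lambda)$ Clifford+$T$ gates, of which $O(h/q+\sqrt h)+\operatorname{poly}(\Lambda)$ are $T$ gates.

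*Proof.* Increase $\Lambda$ to an integer above a large constant. Note that $\log h=O(\Lambda)$.

*The table.* Describe each nonzero entry by its gap and value, in a self-delimiting binary code. The length of this item is at most a constant times its term in (2), and hence is $O(\Lambda)$. Cut the list of items greedily into consecutive chunks of at most $\ell=\Lambda^3$ bits. Every chunk but the last has at least $\ell/2$ bits. After adding empty chunks, their number is a power of two $B=\Theta(1+h/\ell)$, with $B\ge2$.

Let $z^\beta$ be the part of $z$ in chunk $\beta$. These parts occupy disjoint, increasing intervals of positions. The word $x_\beta$ holds the items of the chunk, their number, and the position from which the first gap is counted. It has $w=2\ell$ bits and determines $z^\beta$. The whole table has $O(h+\ell)$ bits.

*Conditional rotations.* We use the standard scheme of [23] twice. To prepare a state on $O(\Lambda)$ qubits, rotate each qubit by an angle that depends on the preceding ones, and finish with a phase that depends on all of them. Each angle is written to $O(\Lambda)$ bits in ancillas, applied by controlled rotations, and erased. The total error can be made at most $\eta/10$.

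*The circuit.*

1. Prepare $\sum_\beta(\|z^\beta\|/\|z\|)\,|\beta\rangle$ by conditional rotations, looking up the angles in tables.
2. Look up $x_\beta$.
3. Prepare $z^\beta/\|z^\beta\|$ in the output register by conditional rotations. Each angle is computed reversibly from $x_\beta$ and the preceding output bits, with $\operatorname{poly}(\Lambda)$ gates.
4. Erase $x_\beta$ by a second lookup. The state is now $\sum_\beta|\beta\rangle\otimes z^\beta/\|z\|$.
5. Compute $\beta$ from the output position by binary search among the starting positions of the chunks, with empty chunks starting at $2^n$. Add the result to the address register, and uncompute the search.

Step 5 clears the address register and leaves $z/\|z\|$.

*Cost.* Steps 1 and 5 make $O(\Lambda)$ lookups in tables of size

$$S'=O(B\Lambda)=O(h/\Lambda^2+\Lambda).$$

By Lemma 5, together they use $O(\Lambda S')+\operatorname{poly}(\Lambda)=O(h/\log h)+\operatorname{poly}(\Lambda)$ gates, even with only $\operatorname{poly}(\Lambda)$ ancillas. With $\Theta(q)$ ancillas, their Toffoli count is

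$$O\big(\Lambda(S'/q+\sqrt{S'}+\Lambda)\big)=O(h/q+\sqrt h)+\operatorname{poly}(\Lambda).$$

For (a), perform steps 2 and 4 by Lemma 6. Each has error $2e^{-\Omega(\Lambda^3)}\le\eta/10$. If $h\ge\ell^2$, then $\log B=\Omega(\log h)$ and the cost is as claimed. Otherwise the cost is $\operatorname{poly}(\Lambda)$.

For (b), perform steps 2 and 4 by Lemma 5. Toffoli gates have exact Clifford+$T$ circuits of constant size. Only $\operatorname{poly}(\Lambda)$ gates are not exactly representable. The Solovay–Kitaev theorem [24] approximates them to total error $\eta/10$ with $\operatorname{poly}(\Lambda)$ gates.

In both cases the errors of the steps add up to less than $\eta$. ∎

The chunk length drives the argument. The weights of the chunks need high precision, but there are too few chunks for this to affect the cost. The bulk of the data is read only twice, in compressed form.

## VI. Algorithm

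> **Algorithm 1: Compressed function encoding**
>
> **Input:** $v=|f\rangle$, seminorm bound $R$, accuracy $\varepsilon$, qubit budget $q$.
> **Output:** a circuit that prepares $v$ to error $\varepsilon$.
>
> 1. Set $\varepsilon'=\varepsilon/C_0$ for a large constant $C_0$.
> 2. Average $v$ to a vector $v'$ on $N'$ digits (Lemma 2, with $\varepsilon'$).
> 3. Round $W^{\mathsf T}v'$ to $\delta z$ (Lemma 4, with $\varepsilon'$).
> 4. Emit the circuit for $z/\|z\|$ on the first $N'$ digits (Theorem 1, with $\eta=\varepsilon'$), using all other qubits as workspace.
> 5. Emit $W$ on the first $N'$ digits (Lemma 3).
> 6. Emit a Hadamard gate on each qubit of the last $N-N'$ digits.

**Theorem 2.** There are constants $\varepsilon_0,C>0$ such that the following holds. Let $R\ge1$, $0<\varepsilon\le\varepsilon_0$, $K=(R/\varepsilon)^{d/s}$ and $q\ge\max\{dN,\log^CK\}$. Every state in $\mathcal H(R)$ or $\mathcal B(R)$ can be prepared to error $\varepsilon$ on $q$ qubits in either of two ways:

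**(a)** with $O(K/\log K)$ two-qubit gates and $O(N+K/\log K)$ one-qubit gates;

**(b)** with $O(N+K/\log\min\{q,K\})$ Clifford+$T$ gates, of which $O(K/q+\sqrt K)$ are $T$ gates.

In particular, no ancillas are needed when $dN\ge\log^CK$.

*Proof.* Line 2 contributes error $2\varepsilon'$. In line 3, $z\ne0$ once $\varepsilon'$ is small, and

$$\big\|W^{\mathsf T}v'-z/\|z\|\big\|\le2\|W^{\mathsf T}v'-\delta z\|\le2C\varepsilon'.$$

Line 4 contributes $\varepsilon'$. Line 5 is exact in (a), and in (b) we approximate it to error $\varepsilon'$. For large $C_0$ the sum is at most $\varepsilon$.

Replacing $\varepsilon$ by $\varepsilon'$ changes $K$ by a constant factor, so $h(z)=O(K)$. Since $R\ge1$, each of $N'$, $\log(1/\varepsilon')$ and $\log\max_i|z_i|$ is $O(\log K)$. Thus $\Lambda=O(\log K)$, and at least $q/2$ qubits are free as workspace. Theorem 1 gives the leading terms. Its additive terms and the cost of $W$ are $\operatorname{polylog}K$, which is $O(\sqrt K)$. Line 6 adds at most $dN$ Hadamard gates. ∎

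For the Hölder class, the circuit can be found from $O(K)$ values of $f$. Normalize so that $\|v_f\|=1$, and replace $f$ by a piecewise polynomial interpolant on $\mathcal D_J$, with $J=\lceil d^{-1}\log K\rceil$ and $K$ computed from $\varepsilon'$. This changes $f$ uniformly by $O(R2^{-Js})=O(\varepsilon')$, so (1) still holds up to a constant. The interpolant has no coefficients at levels $j\ge J$. The rest are obtained by applying $U_j^{\mathsf T}$ once per cube, from fine to coarse. The tables and angles of Section V take time linear in the table size, up to logarithms. The total is $O(N)+K\operatorname{polylog}K$ arithmetic operations.

## VII. Analysis and Results

### A. Optimality

Here $p$ is again any exponent allowed in Section III.

**Theorem 3.** Let $R\ge1$, $0<\varepsilon\le\varepsilon_0$, $K=(R/\varepsilon)^{d/s}$ and $2^{dN}\ge K$. In the worst case over $\mathcal H(R)$, and also over $\mathcal B(R)$, preparation to error $\varepsilon$ requires:

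**(a)** $\Omega(K/\log K)$ arbitrary two-qubit gates, with any number of ancillas and one-qubit gates;

**(b)** for Clifford+$T$ circuits on $q$ qubits, $\Omega(N+K/\log\min\{q,K\})$ gates and $\Omega(K/q+\sqrt K)$ $T$ gates.

*Proof.* *A separated family.* Fix a smooth bump $0\le b\le1$, supported in $(0,1)^d$ and equal to 1 on $[1/8,7/8]^d$. Let $b_Q$ be its rescaling to the cube $Q$. Put $A=20\cdot2^{(d+1)/2}\varepsilon$, which is at most $1/2$ for small $\varepsilon_0$. For signs $\xi_Q=\pm1$ define

$$f_\xi=1+A\sum_{Q\in\mathcal D_j}\xi_Qb_Q.$$

Both $[f_\xi]_s$ and $|f_\xi|_{s,p}$ are at most $C_bA2^{js}$, for a constant that we take to satisfy $C_b\ge8^s$. Let $j$ be the largest integer with $C_bA2^{js}\le R$. Then $1\le j\le N-3$, and the number of cubes is $m=2^{dj}=\Theta(K)$.

Use sign vectors $\xi=(\zeta,-\zeta)$ with $\zeta\in\{\pm1\}^{m/2}$. By Hoeffding's inequality, at most a fraction $e^{-m/16}$ of them have $\xi\cdot\xi'>m/2$ with a given $\xi'$. A greedy choice therefore gives at least $e^{m/16}$ vectors with pairwise inner products at most $m/2$.

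The discretized bumps are translates of each other with disjoint supports, and $\sum_Q\xi_Q=0$. Hence

$$\langle v_{f_\xi},v_{f_{\xi'}}\rangle=1+A^2\mu\,\frac{\xi\cdot\xi'}{m}$$

for some $\mu\in[2^{-d},1]$. In particular $\|v_{f_\xi}\|\ge1$, so the states lie in both classes. After normalization and minimization over a phase, their squared distances are at least $A^2\mu/(1+A^2\mu)\ge(20\varepsilon)^2$.

On a cube of $\mathcal D_{N'}$, the function $f_\xi$ varies by at most $CA2^{j-N'}$. So for $N'=\min\{N,j+C\}$ there are unit vectors $\phi_\xi$ on $n'=dN'=O(\log K)$ qubits with

$$\||f_\xi\rangle-\phi_\xi\otimes|+\cdots+\rangle\|\le\varepsilon.$$

The $\phi_\xi$ are $18\varepsilon$-separated up to phase. A circuit for $|f_\xi\rangle$ outputs $\phi_\xi\otimes|+\cdots+\rangle|0\cdots0\rangle$ up to a phase and error $2\varepsilon$.

*Two-qubit gates.* Suppose that $G$ gates suffice for every $\xi$, and consider the reduced state of the first $n'$ qubits. Discard the other qubits that meet no two-qubit gate, and absorb one-qubit gates where possible. At most $G+n'$ gates remain. Up to relabeling the other qubits, there are at most $(n'+2G)^{2G}$ layouts.

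Round each gate to a net of precision $\varepsilon/(G+n')$, which has at most $(C(G+n')/\varepsilon)^{16}$ points. The resulting reduced state is within $6\varepsilon$ of $|\phi_\xi\rangle\langle\phi_\xi|$ in trace norm. These projectors are more than $18\varepsilon$ apart, so different $\xi$ give different rounded circuits. Therefore

$$(G+n')\log\frac{G+n'}{\varepsilon}=\Omega(K).$$

Since $n'$ and $\log(1/\varepsilon)$ are $O(\log K)$, this proves (a).

*Clifford+$T$ gates.* There are at most $(4q^2)^G$ circuits with at most $G$ gates on $q$ qubits, so $G=\Omega(K/\log q)$. Part (a) gives $G=\Omega(K/\log K)$. The constant function needs a gate on every data qubit, so $G=\Omega(N)$ as well.

*$T$ gates.* Suppose that $t$ of them suffice for every $\xi$. A $T$ gate can be replaced by a CNOT onto a fresh qubit, followed by contraction of that qubit with $\langle0|+e^{i\pi/4}\langle1|$. Also contract the last $N-N'$ digits with $\langle+|$, and the ancillas with $\langle0|$.

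The remaining vector on $n'$ qubits is within $2\varepsilon$ of $\phi_\xi$ up to phase, so its ray determines $\xi$. Up to a scalar, it is a fixed linear image of a stabilizer state on $n'+t$ qubits. There are at most $2^{k(2k+1)}$ stabilizer states on $k$ qubits. Hence $(n'+t)^2=\Omega(K)$, and $t=\Omega(\sqrt K)$.

Finally, commute all Clifford gates to the start of the circuit. Up to phase, the output is a stabilizer state on $q$ qubits followed by $t$ rotations $e^{-i\pi P/8}$ about signed Pauli operators $P$. There are at most $2^{(t+q)(2q+1)}$ such outputs, so $t+q=\Omega(K/q)$. If $q$ is below a small constant times $\sqrt K$, this gives $t=\Omega(K/q)$. Otherwise $K/q=O(\sqrt K)$, and the previous bound suffices. ∎

### B. Performance at linear size

We now return to the gate budget of [1].

**Corollary 1.** Fix $R\ge1$ and let $N$ be large. Over $\mathcal H(R)$ or $\mathcal B(R)$, the least worst-case error of circuits with at most $N$ two-qubit gates is

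$$\Theta\big(R\,(N\log N)^{-s/d}\big).$$

It is attained without ancillas, in size and depth $O(N)$. The same order of error is attained without ancillas by $O(N)$ Clifford+$T$ gates, of which $O(\sqrt{N\log N})$ are $T$ gates.

*Proof.* Apply Theorem 2 with $q=dN$ and $K$ a small multiple of $N\log N$. Apply Theorem 3 with $K$ a large multiple of $N\log N$. Their hypotheses hold for large $N$. ∎

At this budget, bond dimension two has an error floor, and spending one gate per coefficient guarantees only order $N^{-s/d}$. The corollary also shows that no circuit family of linear size is exponentially accurate for all functions with $s$ bounded derivatives.

### C. Arbitrary states

Gosset, Kothari and Wu [2] ask whether an arbitrary $n$-qubit state can be prepared with $O(2^{n/2})$ $T$ gates and $O(2^n/n)$ gates in total at the same time. At constant error, with ancillas restored up to that error, the answer is yes.

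**Corollary 2.** Let $L=\log(1/\varepsilon)\ge1$ and $S=2^nL$. Every $n$-qubit state can be prepared to error $\varepsilon$ by $O(S/\log S)+\operatorname{poly}(n,L)$ Clifford+$T$ gates, of which $O(\sqrt S)+\operatorname{poly}(n,L)$ are $T$ gates.

*Proof.* Round the real and imaginary parts toward zero, to multiples of $\delta=\varepsilon2^{-n/2}/8$. After normalization the error is at most $\varepsilon/2$. If $k$ entries survive, concavity gives

$$h\le k\Big(2+\log\frac{2^n}k+\frac12\log\frac{1}{\delta^2k}\Big)=O(S).$$

Apply Theorem 1(b) with $\eta=\varepsilon/2$ and $q=\lceil\sqrt S\rceil+\operatorname{poly}(n,L)$. ∎

## VIII. Applications

Amplitude estimation [25] finds the mean of a bounded payoff to accuracy $\varepsilon$ with $O(1/\varepsilon)$ calls to a loader and its inverse. Loading error $\varepsilon$ shifts the mean by $O(\varepsilon)$. Suppose that the square root of the density lies in one of our classes, with $R$ fixed. All calls together then cost $O(\varepsilon^{-1-d/s}/\log(1/\varepsilon))$ two-qubit gates, or $O(\varepsilon^{-1-d/(2s)})$ $T$ gates given enough workspace.

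The Besov class also handles the narrow distributions on which the accuracy in [1] deteriorates. Take $d=1$ and a fixed smooth, rapidly decaying profile, scaled to a peak of width $\Delta$ that the grid resolves. Scaling in Whitney's inequality gives $R=O(\Delta^{-\sigma})$, and so $K=O(\Delta^{-\sigma/s}\varepsilon^{-1/s})$. By lowering $p$, the exponent $\sigma=s+1/2-1/p$ can be made any small positive number.

### A. Extensions and Future Work

The results are asymptotic, and we have not optimized or measured their constants. They concern the worst case at finite smoothness. For an individual analytic function, the methods of [8, 9] can be much cheaper.

Our circuits need all-to-all connectivity, whereas those of [1] run on a line. It remains to find the optimal depth, the optimal size under geometric constraints, and the cost with fewer than $\operatorname{polylog}K$ qubits. Theorem 1 itself applies to any basis with an efficient circuit, so other compressible data can be treated by bounding (2).

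## IX. Conclusion

We have determined, up to constants, the worst-case cost of preparing states of Hölder and Besov functions. If $K$ is the metric entropy of the class, the cost is $K/\log K$ two-qubit gates and, with enough workspace, $\sqrt K$ $T$ gates. The circuits read a compressed multiwavelet table and decode it in superposition. For the linear-size, ancilla-free setting of Holmes and Matsuura, this gives the provable error $\Theta((N\log N)^{-s})$ in one variable, which no circuit of that size can improve.
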